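# An explicit symplectic integrator for spin-$s$ Gross–Pitaevskii systems with all two-body contact interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an explicit, symplectic, time-reversible integrator for the Gross–Pitaevskii equation at any integer spin $s$, with all $s+1$ rotation-invariant contact couplings arbitrary. Earlier split-step methods with these properties cover a three-parameter family of couplings, which is the general case only for $s\le2$. We write the missing interactions as a sum of exactly solvable terms that conserve particle number and magnetization. A closed-form canonical transformation, in which half of the grid serves as a reference spin for the other half, then gives exact conservation of all three components of a nonzero total spin. No equation is solved iteratively. The method also accommodates spin-orbit coupling, gravity, dipolar interactions and non-separable time-dependent magnetic fields. We prove a second-order bound on the time-stepping error, with a constant independent of the grid spacing.

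## I. Introduction

Multicomponent Gross–Pitaevskii equations describe spinor Bose–Einstein condensates, as well as bosonic dark matter with spin [1,2]. Two identical spin-$s$ bosons have $s$-wave collisions in the channels of total spin $F=0,2,\dots,2s$, so there are $s+1$ independent contact couplings. For $s\le2$, the density, spin-spin and spin-singlet interactions account for all of them. Chromium ($s=3$) needs a fourth, nematic term [3]. Erbium ($s=6$) and dysprosium ($s=8$) have seven and nine couplings. All three species are also dipolar.

Symplectic split-step methods alternate a linear drift with a nonlinear kick that is solved exactly. Symes, McLachlan and Blakie gave such a method for spin 1 [4]. Symes and Blakie solved the kick for the three interactions above at any spin, and pointed out that the extra terms at $s\ge3$ were likely to be difficult [5]. The i-SPin 2 algorithm of Jain, Amin and Pu [1] combines those three interactions with inhomogeneous magnetic fields, spin-orbit coupling and long-range potentials. Recent schemes add rotation for spins 1 and 2 [6,7].

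Other ways of treating the nonlinearity give up either symplecticity or explicitness. Freezing and diagonalizing the nonlinear matrix [8] is not symplectic [5]. The implicit midpoint rule is symplectic and conserves quadratic invariants [9], but requires a nonlinear solve at every site.

In this paper we present:

- **(a)** an explicit symplectic kick for *every* contact interaction at every integer spin, conserving particle number and magnetization at a cost of $O(s^3)$ operations per site;
- **(b)** an explicit symplectic version that conserves the *entire spin vector* when it is nonzero, although the solvable pieces are not rotation invariant;
- **(c)** a second-order symplectic treatment of the dipolar field, and a mesh-independent error bound for the complete algorithm.

To our knowledge, no explicit symplectic method achieving (a) or (b) was previously available beyond the three-parameter family.

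Several ingredients come from earlier work. Our elementary flow is the singlet solution of Ref. [5], restricted to a few components. Splitting into solvable pieces is standard for polynomial and spin Hamiltonians [10], as are sublattice updates [11]. The geometry behind (b) is that of symplectic cross-sections and the elimination of the nodes [12]. Its closest relative known to us is Bimmermann's equivariant identification of $S^2\times S^2$ minus a diagonal with a magnetic disc bundle [13]. We derive what we need directly.

Section II defines the system, and Sec. III solves the individual flows. Section IV restores the full spin vector. Section V gives the algorithm and its properties, Sec. VI its scope, and Sec. VII a summary. The error bound is proved in the Appendix.

**Units and conventions:** We set $\hbar=1$. "Explicit" means a fixed finite sequence of arithmetic operations, elementary functions and Fourier transforms.

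## II. Spin-$s$ Gross–Pitaevskii system

### A. Hamiltonian and equation of motion

The field $\psi=(\psi_s,\dots,\psi_{-s})^T$ lives on a periodic cubic grid of side $L$ and spacing $\Delta x$, with an even number of points per direction. We write $\int$ for $(\Delta x)^3\sum_{\mathbf x}$. The number and spin densities are $\rho=\psi^\dagger\psi$ and $\mathbf S=\psi^\dagger\hat{\mathbf S}\psi$, with $\hat S_z$ diagonal.

The equation of motion is $i\partial_t\psi=\delta H/\delta\psi^*$, where $H=H_{\rm drift}+H_{\rm kick}$ and

$$
\begin{aligned}
H_{\rm drift}&=\int\psi^\dagger\Big[-\frac{\nabla^2}{2\mu}-ig_{ij}\hat S_i\nabla_j+\zeta\hat S_z^2\Big]\psi,\\
H_{\rm kick}&=\int\big[\mu V\rho+\gamma\,\mathbf B\cdot\mathbf S+h(\psi)\big]+H_{\rm grav}+H_{\rm dip}.
\end{aligned}\tag{1}
$$

Here $g_{ij}$ is the spin-orbit coupling and $\zeta$ is the quadratic Zeeman shift. The fields $V$ and $\mathbf B$ may depend on both space and time. The general rotation-invariant contact energy is [2]

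$$
h=\frac12\sum_{F=0,2,\dots,2s}c_F\sum_{M=-F}^{F}|A_{FM}|^2,\qquad
A_{FM}=\sum_{m+m'=M}\langle FM|sm;sm'\rangle\,\psi_m\psi_{m'}.\tag{2}
$$

The contact terms of Ref. [1] are

$$
h_0=a_0\rho^2+a_1|\mathbf S|^2+a_2|\psi^T\hat A\psi|^2,\qquad \hat A_{mm'}=(-1)^{s-m}\delta_{m,-m'}.\tag{3}
$$

On channel $F$ we have $2\hat{\mathbf S}_1\cdot\hat{\mathbf S}_2=F(F+1)-2s(s+1)$. Hence Eq. (3) describes exactly those couplings that are linear combinations of $1$, $F(F+1)$ and $\delta_{F0}$.

We choose any $h_0$ and write $h=h_0+h_1$. The remainder $h_1$ has the form (2), with couplings $c_F'$.

**Long-range self potentials:** We take

$$
H_{\rm grav}=\tfrac12\int\rho\,(U*\rho),\qquad H_{\rm dip}=\tfrac12\int S_i\,(Q_{ij}*S_j).\tag{4}
$$

The Fourier multipliers $U$ and $Q_{ij}=Q_{ji}$ are real, even on the grid, and bounded independently of $\Delta x$. The usual choices are $U\propto k^{-2}$ and $Q_{ij}\propto k_ik_j/k^2-\delta_{ij}/3$, with the zero mode removed.

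### B. Conserved quantities

The particle number $N=\int\rho$ is always conserved. For the total spin $\mathbf J=\int\mathbf S$ we distinguish two cases.

- In the *axial case*, $g_{ij}=0$, $Q=0$ and $\mathbf B\parallel\hat{\mathbf z}$. Then $J_z$ is conserved.
- In the *isotropic case*, also $\zeta=0$ and $\mathbf B=0$. Then all of $\mathbf J$ is conserved.

A map is symplectic if it preserves $d\Theta$, where

$$
\Theta=\int\mathrm{Re}\,(i\psi^\dagger d\psi).\tag{5}
$$

## III. Evolution of the Schrödinger field

### A. Evolution due to the drift

Each Fourier mode is multiplied by the exponential of a constant anti-Hermitian matrix. We call this flow $\mathcal D_t$. For $\zeta=0$ its closed form is given in Ref. [1]. Otherwise the matrices are tabulated once, before the evolution starts.

### B. Evolution due to a pairing term

Let $\hat C$ be a real symmetric matrix such that $\hat C^2=\Pi$ projects onto some of the components. Set $q=\psi^T\hat C\psi$ and $\nu=\psi^\dagger\Pi\psi$. The energy $\kappa|q|^2$ gives

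$$
i\dot\psi=2\kappa q\,\hat C\psi^*,\qquad\text{and hence}\qquad \dot\nu=0,\quad \dot q=-4i\kappa\nu q .
$$

The components outside the range of $\Pi$ do not move. Substituting $\Pi\psi=e^{-2i\kappa\nu t}\eta$, we obtain

$$
\dot\eta=2i\kappa\big(\nu\eta-q(0)\hat C\eta^*\big).
$$

Differentiating once more gives $\ddot\eta=-4\kappa^2\Omega^2\eta$, where $\Omega^2=\nu^2-|q(0)|^2\ge0$. Therefore

$$
\Pi\psi(t)=e^{-2i\kappa\nu t}\Big[\cos(2\kappa\Omega t)\,\Pi\psi+i\,\frac{\sin(2\kappa\Omega t)}{\Omega}\big(\nu\Pi\psi-q\hat C\psi^*\big)\Big],\tag{6}
$$

with initial values on the right. The expression is regular at $\Omega=0$. For $\hat C=\hat A$ it is the singlet solution of Ref. [5].

Now hold $V$ and $\mathbf B$ at a fixed time, and consider $\int[\mu V\rho+\gamma\mathbf B\cdot\mathbf S+h_0]+H_{\rm grav}$. Its terms Poisson-commute. Indeed, $\rho(\mathbf x)$ generates local phase changes, which preserve every term, and $\mathbf S(\mathbf x)$ generates local spin rotations, which preserve each term of $h_0$.

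The exact flow $\mathcal E_t$ of this Hamiltonian is therefore the composition of a local phase, the rotations $e^{-it\gamma\mathbf B\cdot\hat{\mathbf S}}$ and $e^{-2ita_1\mathbf S\cdot\hat{\mathbf S}}$, and Eq. (6) with $\hat C=\hat A$. This is the kick of Ref. [1].

### C. Evolution due to the remaining contact terms

Label unordered pairs of components by $a=(m,m')$ with $m\ge m'$. Define $P_a=2\psi_m\psi_{m'}$ if $m>m'$, and $P_a=\psi_m^2$ if $m=m'$. For even $F$ the Clebsch–Gordan coefficients are real and symmetric in $m,m'$. Thus

$$
h_1=\sum_M\sum_{a,b}W^M_{ab}P_a^*P_b,\qquad W^M_{ab}=\tfrac12\sum_Fc'_F\langle FM|a\rangle\langle FM|b\rangle,\tag{7}
$$

where $a$ and $b$ run over the pairs with $m+m'=M$. Completing each cross term to a square gives

$$
h_1=\sum_M\sum_{a<b}W^M_{ab}\,|P_a+P_b|^2+\sum_M\sum_a\Big(W^M_{aa}-\sum_{b\ne a}W^M_{ab}\Big)|P_a|^2.\tag{8}
$$

Every term here can be integrated exactly. The second sum, which we call $h_d$, depends only on the populations $|\psi_m|^2$. Its flow $\phi^{(0)}_t$ multiplies $\psi_m$ by $\exp(-it\,\partial h_d/\partial|\psi_m|^2)$.

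In the first sum, two different pairs with the same $M$ have no component in common. Hence $P_a+P_b=\psi^T\hat C\psi$, where $\hat C$ exchanges $m\leftrightarrow M-m$ on the three or four components involved and vanishes on the rest. Its square is the projector onto those components, so Eq. (6) applies with $\kappa=W^M_{ab}$. Call these flows $\phi^{(1)}_t,\dots,\phi^{(p)}_t$.

There are $s+1$ pairs with $M=0$. For each $k=1,\dots,s$, four values of $M$ have exactly $k$ pairs. Consequently

$$
p=\binom{s+1}{2}+4\sum_{k=1}^s\binom k2=\frac{s(s+1)(4s-1)}6 .\tag{9}
$$

We approximate the flow of $h_1$ by

$$
\Phi_\epsilon=\phi^{(1)}_{\epsilon/2}\cdots\phi^{(p)}_{\epsilon/2}\;\phi^{(0)}_{\epsilon}\;\phi^{(p)}_{\epsilon/2}\cdots\phi^{(1)}_{\epsilon/2}.\tag{10}
$$

This map is symplectic, satisfies $\Phi_{-\epsilon}=\Phi_\epsilon^{-1}$, and costs $O(s^3)$ operations per site.

Under $\psi\to e^{i\alpha}e^{-i\varphi\hat S_z}\psi$, all the $P_a$ with a given $M$ acquire the same phase. Each term in Eq. (8) is therefore invariant. It follows that $\Phi_\epsilon$ commutes with rotations about $\hat{\mathbf z}$, and conserves $\rho$ and $S_z$ at every site. It does not in general conserve $S_x$ or $S_y$.

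### D. Evolution due to the dipolar term

Under $H_{\rm dip}$ we have $i\dot\psi=\mathbf b\cdot\hat{\mathbf S}\psi$, with $\mathbf b=Q*\mathbf S$. Reference [1] holds this field fixed during the kick. However, $\dot{\mathbf b}=Q*(\mathbf b\times\mathbf S)$, so freezing it omits the term $-\tfrac i2\epsilon^2\,\dot{\mathbf b}\cdot\hat{\mathbf S}\psi$. Unless that term vanishes, the step is only first-order accurate.

Let $\mathbf n_1,\dots,\mathbf n_6$ be unit vectors along the six vertex axes of an icosahedron, so that $(\mathbf n_a\cdot\mathbf n_b)^2=1/5$ for $a\neq b$. The matrices $\mathbf n_a\mathbf n_a^T$ have the invertible Gram matrix $\frac45\delta_{ab}+\frac15$, and so form a basis of the symmetric matrices. Taking traces gives

$$
Q=\sum_{a=1}^6Q_a\,\mathbf n_a\mathbf n_a^T,\qquad Q_a=\tfrac54\mathbf n_a^TQ\mathbf n_a-\tfrac14\mathrm{Tr}\,Q .
$$

With $\sigma_a=\mathbf n_a\cdot\mathbf S$, we then have $H_{\rm dip}=\sum_a\frac12\int\sigma_a(Q_a*\sigma_a)$. The $a$th term rotates every spinor about $\mathbf n_a$, which leaves $\sigma_a(\mathbf x)$ unchanged. Its exact flow is

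$$
\mathcal I^a_t:\quad\psi\mapsto\exp\big[-it\,(Q_a*\sigma_a)\,\mathbf n_a\cdot\hat{\mathbf S}\big]\psi .\tag{11}
$$

## IV. Restoring the full spin vector

Rotating the field back after applying $\Phi_\epsilon$ would restore the direction of $\mathbf J$, but not its length. We instead pass to canonical variables in which conservation of one spin component implies conservation of all three.

Divide the grid into two nonempty sets $\Lambda_1$ and $\Lambda_2$. Let $\psi_1,\psi_2$ denote, in this section, the fields on these sets, with total spins $\mathbf J_1,\mathbf J_2$. For $R\in SU(2)$, let $D(R)$ be its spin-$s$ matrix.

### A. A change of variables

Let $\mathcal Y$ be the set of fields such that $\mathbf J=j\hat{\mathbf z}$ with $j>0$, and $\mathbf J_2$ is not a nonpositive multiple of $\hat{\mathbf z}$. On $\mathcal Y$ we can write

$$
\mathbf J_2=b\,(\cos\beta\,\hat{\mathbf z}+\sin\beta\,\mathbf e_1),\qquad b>0,\quad 0\le\beta<\pi,
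$$

where $\mathbf e_1=(\cos\varphi,\sin\varphi,0)$. Put $\mathbf e_2=\hat{\mathbf z}\times\mathbf e_1$.

Identify the vector $x\hat{\mathbf z}+y\mathbf e_1$ with the complex number $x+iy$. A rotation about $\mathbf e_2$ then becomes multiplication by a phase, and

$$
\mathbf J_2=be^{i\beta},\qquad \mathbf J_1=j-be^{i\beta}=\big(\sqrt j-\sqrt b\,e^{i\beta/2}\big)\,w,\qquad w\equiv\sqrt j+\sqrt b\,e^{i\beta/2}.
$$

Let $r$ and $u$ be the rotations about $\mathbf e_2$ through the angles $\beta$ and $\theta=2\arg w$, respectively. Define

$$
\chi_1=D(u)^{-1}\psi_1,\qquad\chi_2=D(r)^{-1}\psi_2 .\tag{12}
$$

The spin of $\chi_2$ is $b\hat{\mathbf z}$. The spin $\mathbf K$ of $\chi_1$ is obtained from $\mathbf J_1$ by replacing the factor $w$ with $w^*$:

$$
\mathbf K=\big(\sqrt j-\sqrt b\,e^{i\beta/2}\big)\,w^*=(j-b)-2i\sqrt{jb}\,\sin(\beta/2).\tag{13}
$$

The angle $\theta$ was chosen to produce the relation

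$$
K_z+b=j.\tag{14}
$$

Equation (13) also shows how to invert the transformation. Let $\mathcal Z$ be the set of pairs $(\chi_1,\chi_2)$ such that $\chi_2$ has spin $b\hat{\mathbf z}$ with $b>0$, and

$$
j\equiv K_z+b>0,\qquad|\mathbf K_\perp|^2<4jb.\tag{15}
$$

On $\mathcal Z$, the equation $\mathbf K_\perp=-2\sqrt{jb}\,\sin(\beta/2)\,\mathbf e_1$ determines $r$, and hence $u$. Reading the computation backwards, we see that

$$
\Gamma(\chi_1,\chi_2)=\big(D(u)\chi_1,\,D(r)\chi_2\big)
$$

has total spin $j\hat{\mathbf z}$. Thus $\Gamma:\mathcal Z\to\mathcal Y$ is the inverse of Eq. (12).

In terms of the Pauli matrices $\boldsymbol\sigma$, the rotations are

$$
r=\frac{b+J_{2z}-i(\hat{\mathbf z}\times\mathbf J_2)\cdot\boldsymbol\sigma}{\sqrt{2b(b+J_{2z})}}\quad\text{on }\mathcal Y,\tag{16}
$$

$$
r=\sqrt{1-\frac{|\mathbf K_\perp|^2}{4jb}}+\frac{i(\hat{\mathbf z}\times\mathbf K)\cdot\boldsymbol\sigma}{2\sqrt{jb}}\quad\text{on }\mathcal Z,\tag{17}
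$$

$$
u=\frac{\sqrt j+\sqrt b\,r}{\sqrt{j+b+\sqrt{jb}\,\mathrm{Tr}\,r}} .\tag{18}
$$

These formulas are smooth, including at $\beta=0$ and at $\mathbf K=0$.

Both $\mathcal Y$ and $\mathcal Z$ are submanifolds, because rotations change the two transverse components of a nonzero longitudinal spin independently. Hence $\Gamma$ is a diffeomorphism. By construction it commutes with rotations about $\hat{\mathbf z}$.

### B. The change of variables is canonical

Consider a field $\chi$ on any set of sites, with total spin $\mathbf J[\chi]$. For a fixed axis $\mathbf n$ and a variable angle $\alpha$, Eq. (5) gives

$$
\Theta\big[e^{-i\alpha\,\mathbf n\cdot\hat{\mathbf S}}\chi\big]=\Theta[\chi]+\mathbf n\cdot\mathbf J[\chi]\,d\alpha .
$$

A rotation through $\alpha$ about $\mathbf e_2$ is $D=e^{-i\varphi\hat S_z}e^{-i\alpha\hat S_y}e^{i\varphi\hat S_z}$. Applying the identity to its three factors gives

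$$
\Theta[D\chi]-\Theta[\chi]=\big(J_z[D\chi]-J_z[\chi]\big)\,d\varphi+\mathbf e_2\cdot\mathbf J[\chi]\,d\alpha .\tag{19}
$$

Use this on $\Lambda_1$ with $\alpha=\theta$ and on $\Lambda_2$ with $\alpha=\beta$, and add the results. The last term vanishes in both cases, since $\mathbf K$ and $b\hat{\mathbf z}$ are perpendicular to $\mathbf e_2$. The coefficient of $d\varphi$ is $j-(K_z+b)$, which vanishes by Eq. (14). Therefore

$$
\Gamma^*\big(\Theta|_{\mathcal Y}\big)=\Theta|_{\mathcal Z}.\tag{20}
$$

We have used the angle $\varphi$, which is defined where $\mathbf K_\perp\neq0$. That set is dense in $\mathcal Z$, so Eq. (20) holds everywhere by continuity.

### C. The lifted step

Let $\mathcal U$ be the open set of fields such that $\mathbf J\ne0$ and $\mathbf J_2$ is not a nonpositive multiple of $\mathbf J$. On $\mathcal U$ we define a step $\mathcal T^1_\epsilon$ as follows.

1. Choose any $R$ that takes $\hat{\mathbf z}$ to $\mathbf J/|\mathbf J|$, and apply $D(R)^{-1}$ to the field.
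2. Pass to $(\chi_1,\chi_2)$ using Eqs. (12), (16) and (18).
3. Apply $\Phi_\epsilon$ at every site of $\Lambda_1$.
4. Compute the new $\mathbf K$, and apply $\Gamma$ using Eqs. (17) and (18).
5. Apply $D(R)$.

The step is defined whenever the new $\mathbf K$ satisfies $|\mathbf K_\perp|^2<4jb$. We now derive its properties.

**Conservation:** Step 3 changes neither $K_z$ nor $b$, so it does not change $j$. Step 4 therefore returns a field of spin $j\hat{\mathbf z}$, and step 5 restores the original $\mathbf J$ exactly. Every step preserves $\rho(\mathbf x)$.

**Rotation symmetry:** Two choices of $R$ differ by a rotation about $\hat{\mathbf z}$, which commutes with $\Gamma$ and $\Phi_\epsilon$. So $\mathcal T^1_\epsilon$ is independent of the choice, and commutes with all global spin rotations.

**Symplecticity:** Step 3 preserves $d\Theta|_{\mathcal Z}$. By Eq. (20), steps 2–4 form a map $T$ on $\mathcal Y$ that preserves both $d\Theta|_{\mathcal Y}$ and $j$.

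The map $\pi(R,y)=D(R)y$ is a surjective submersion from $SU(2)\times\mathcal Y$ onto $\mathcal U$. Writing $D(R)^{-1}dD(R)=-i\boldsymbol\omega\cdot\hat{\mathbf S}$, we find

$$
\pi^*\Theta=\Theta|_{\mathcal Y}+j\,\omega_z,
$$

where $\omega_z$ is a one-form on $SU(2)$ alone. Hence $\mathrm{id}\times T$ preserves $\pi^*d\Theta$. Since $\pi\circ(\mathrm{id}\times T)=\mathcal T^1_\epsilon\circ\pi$, and pullback by a surjective submersion is injective, $\mathcal T^1_\epsilon$ preserves $d\Theta$.

**Reversibility:** Since $\mathbf J$ is unchanged, the same $R$ can be used for the reverse step. Then $\Phi_{-\epsilon}=\Phi_\epsilon^{-1}$ implies $\mathcal T^1_{-\epsilon}=(\mathcal T^1_\epsilon)^{-1}$.

**Consistency:** Suppose that step 3 used the exact flow of $h_1$. That flow conserves $\mathbf K$ and commutes with all rotations, so the rotations in steps 1, 2, 4 and 5 would cancel. The result would be the exact flow of $h_1$ on $\Lambda_1$. Because $\Gamma$ is smooth, $\mathcal T^1_\epsilon$ differs from this flow by $O(\epsilon^3)$, as $\Phi_\epsilon$ does.

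Define $\mathcal T^2_\epsilon$ by exchanging the two sets. The exact flows on $\Lambda_1$ and $\Lambda_2$ commute, so

$$
\mathcal T_\epsilon=\mathcal T^1_{\epsilon/2}\,\mathcal T^2_{\epsilon}\,\mathcal T^1_{\epsilon/2}\tag{21}
$$

approximates the flow of $h_1$ on the whole grid with local error $O(\epsilon^3)$. This is our main construction. It costs one and a half applications of $\Phi_\epsilon$, plus a fixed number of grid sums and uniform rotations.

From now on, $\Lambda_1$ and $\Lambda_2$ are the sites whose first grid index is even and odd, respectively. Then $\mathbf J_1-\mathbf J_2$ is $L^3$ times a Nyquist Fourier coefficient of $\mathbf S$. For a well-resolved field with $\mathbf J\neq0$, both sublattice spins are therefore close to $\mathbf J/2$, far from the excluded configurations.

## V. Algorithm

### A. Algorithm summary

To advance from $t$ to $t+\epsilon$, evaluate $V$ and $\mathbf B$ at $t+\epsilon/2$ and apply

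$$
\mathcal D_{\epsilon/2}\;\mathcal E_{\epsilon/2}\;\mathcal I^1_{\epsilon/2}\cdots\mathcal I^6_{\epsilon/2}\;\mathcal C_\epsilon\;\mathcal I^6_{\epsilon/2}\cdots\mathcal I^1_{\epsilon/2}\;\mathcal E_{\epsilon/2}\;\mathcal D_{\epsilon/2}.\tag{22}
$$

The *axial scheme* uses $\mathcal C_\epsilon=\Phi_\epsilon$. The *isotropic scheme* uses $\mathcal C_\epsilon=\mathcal T_\epsilon$. For $h_1=0$, $Q=0$, $\zeta=0$ and static external fields, both reduce to the algorithm of Ref. [1].

### B. Conservation laws and accuracy

For $\psi(\mathbf x)=\sum_{\mathbf k}\tilde\psi_{\mathbf k}e^{i\mathbf k\cdot\mathbf x}$, with $\mathbf k$ in the first Brillouin zone, define

$$
\|\psi\|_\sigma=\sum_{\mathbf k}(1+|\mathbf k|)^\sigma|\tilde\psi_{\mathbf k}| .
$$

The norm $\|\cdot\|_0$ bounds the maximum norm.

**Main result.** *Let $s\ge1$ be an integer, and let $c_0,c_2,\dots,c_{2s}$ be arbitrary real couplings.*

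1. *The axial scheme is defined for every field and every $\epsilon$. It is explicit, symplectic and time reversible, and it conserves $N$. In the axial case it also conserves $J_z$.*
2. *In the isotropic case, the isotropic scheme is explicit, symplectic and time reversible wherever it is defined. It commutes with global spin rotations, and conserves $N$ and all three components of $\mathbf J$.*
3. *Let $\psi(t)$ solve the grid equations on $[0,t_f]$ with $\|\psi(t)\|_4\le R_0$. Suppose that $V$, $\mathbf B$ and their first two time derivatives satisfy the same bound. Then there are constants $C$ and $\epsilon_0>0$, independent of $\Delta x$, such that the axial scheme started from $\psi(0)$ satisfies*
$$
\|\psi^n-\psi(n\epsilon)\|_0\le C\epsilon^2\qquad(0<\epsilon\le\epsilon_0,\ n\epsilon\le t_f).\tag{23}
$$
*In the isotropic case with $|\mathbf J|\ge j_0>0$, and for all sufficiently small $\Delta x$, every step of the isotropic scheme is defined and Eq. (23) holds for it too. The constants then depend also on $j_0$.*

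Parts 1 and 2 follow from Secs. III and IV. Each factor of Eq. (22) is symplectic, is inverted by $\epsilon\to-\epsilon$, and has the stated invariants, and the product is palindromic. Part 3 is proved in the Appendix.

The schemes are symmetric, so on a fixed grid the triple-jump composition [9,14] raises their order to any even value. The conservation laws are inherited by these compositions.

## VI. Scope and applications

### A. Spinor quantum gases

For spin 3, choose $h_0$ to match $c_0$, $c_2$ and $c_4$. Linear extrapolation in $F(F+1)$ from $F=2,4$ to $F=6$ leaves the single coupling

$$
c_6'=\tfrac17(11c_2-18c_4+7c_6).
$$

This is the combination that multiplies the nematic term [3]. The coefficients in Eq. (8) are

$$
W^M_{ab}=\tfrac12c_6'\,w_aw_b,\qquad w_{(m,m')}=\left[\binom6{3+m}\binom6{3+m'}\Big/\binom{12}{6+m+m'}\right]^{1/2}.
$$

There are 22 pairing terms for chromium, 161 for erbium and 372 for dysprosium. The axial scheme includes the dipolar interaction through Eq. (11).

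Rotation invariance of $h_1$ is not needed for the axial scheme. Any two-body contact energy that conserves magnetization has the form (7) with Hermitian matrices $W^M$. Within each pairing term, a complex $W^M_{ab}$ is made real by rephasing one component.

### B. Self-gravitating and unpolarized fields

A self-gravitating field with contact interactions and no other spin couplings falls under the isotropic case. For $\mathbf J\ne0$, the exact conservation of mass and spin found in Ref. [1] thus extends to every contact interaction.

Section IV also applies to part of the grid. If $\mathbf J=0$, one can divide the grid into fixed patches and apply Eq. (21) in each. The total spin is then conserved exactly for as long as the steps remain defined in every patch. This requires each patch to carry nonzero spin, and we do not claim the mesh-independent bound (23) for this variant.

Fields with $\mathbf S(\mathbf x)\equiv0$ provide no reference spin and must use the axial scheme. In the isotropic case, that scheme conserves $J_z$ exactly, and Eq. (23) bounds the error in $\mathbf J_\perp$ by $O(\epsilon^2)$.

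## VII. Summary and discussion

We have extended explicit symplectic integration of spinor Gross–Pitaevskii systems from three contact couplings to all $s+1$. The pairing decomposition (8) conserves number and magnetization for every field. The canonical transformation (12) turns this axial conservation law into conservation of a nonzero total spin vector. The transformation uses only that the inner map is symplectic and axially symmetric, so it can be combined with other splittings as well.

Three limitations should be stated. The error constant of the isotropic scheme is not uniform as $|\mathbf J|\to0$, and we do not know an explicit symplectic scheme that conserves $\mathbf J$ for every unpolarized field. The bound (23) concerns real-time stepping, and does not include the spatial discretization error. Finally, our results are analytical; we report no simulations or timings.

## Appendix: Proof of the error bound

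We follow the usual stability and consistency argument for splitting methods [15]. Constants may depend on $R_0$, $t_f$, $L$, $s$, the couplings, the bounds on $U$ and $Q$, and $j_0$ where relevant. They never depend on $\Delta x$.

### 1. Preliminaries

Aliasing does not lengthen a wave vector, so $\|fg\|_\sigma\le\|f\|_\sigma\|g\|_\sigma$ for $\sigma\ge0$. Complex conjugation preserves these norms.

Write the equation of motion as $\dot\psi=\mathcal L\psi+X(t,\psi)$, where $\mathcal D_t=e^{t\mathcal L}$. The drift is an isometry in every norm, and $\|\mathcal L\psi\|_\sigma\le C\|\psi\|_{\sigma+2}$.

The field $X$, and each piece into which we split it, is a real polynomial map built from products and bounded multipliers. These maps and all their derivatives with respect to $\psi$ are therefore bounded on bounded sets of $\|\cdot\|_\sigma$, for $\sigma=0,2,4$. In particular, Picard iteration shows that data bounded in $\|\cdot\|_4$ remain bounded for a time independent of $\Delta x$.

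### 2. The step with an exact kick

Let $t_*$ be the midpoint of a step. Let $\mathcal S$ be the drift-kick-drift map that uses the exact flow of $X(t_*,\cdot)$. For $|\tau|\le\epsilon/2$, set

$$
z(\tau)=e^{-\tau\mathcal L}\psi(t_*+\tau),\qquad G(\tau,z)=e^{-\tau\mathcal L}X(t_*+\tau,e^{\tau\mathcal L}z).
$$

Then $z'=G(\tau,z)$. The kick in $\mathcal S$ solves $y'=G(0,y)$ with $y(-\epsilon/2)=z(-\epsilon/2)$. The local error of $\mathcal S$ is $\|z(\epsilon/2)-y(\epsilon/2)\|_0$.

Each $\tau$ derivative of $G$ costs at most two powers of $1+|\mathbf k|$. Hence $\partial_\tau^2G$ is bounded in $\|\cdot\|_0$ on bounded sets of $\|\cdot\|_4$. Likewise, $G_1=\partial_\tau G(0,\cdot)$ is Lipschitz from bounded sets of $\|\cdot\|_2$ into $\|\cdot\|_0$. Since $\|z(\tau)-z(0)\|_2\le C\epsilon$, we obtain

$$
z'=G(0,z)+\tau\,G_1(z(0))+O(\epsilon^2)\quad\text{in }\|\cdot\|_0 .
$$

Gronwall's inequality gives $\|z-y\|_0\le C\epsilon^2$ throughout the step. Now integrate the equation for $z-y$ over $[-\epsilon/2,\epsilon/2]$. The term linear in $\tau$ integrates to zero, leaving a local error of at most $C\epsilon^3$.

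Gronwall's inequality also shows that $\mathcal S$ has Lipschitz constant $1+C\epsilon$ on bounded sets of $\|\cdot\|_0$.

### 3. The numerical kick

A palindromic product of flows, such as Eq. (10), agrees through order $\epsilon^2$ with the flow of the sum of the vector fields. By the preliminaries, the Taylor remainder is at most $C\epsilon^3$ on bounded sets of $\|\cdot\|_0$. The axial step therefore differs from $\mathcal S$ by at most $C\epsilon^3$ on such sets.

For the isotropic step, suppose in addition that

$$
|\mathbf J|\ge j_0,\qquad|\mathbf J_1-\mathbf J_2|\le\eta|\mathbf J|\tag{24}
$$

for a fixed $\eta<1$. Each sublattice spin then has a projection of at least $(1-\eta)|\mathbf J|/2$ on $\mathbf J$. It follows that $\beta<\pi/2$ and $b\ge(1-\eta)j_0/2$. By Eq. (13), $|\mathbf K_\perp|^2\le2jb$.

The sublattice indicator functions are $(1\pm e^{i\pi x/\Delta x})/2$, and have $\|\cdot\|_0=1$. Restrictions to a sublattice, and rotations that are uniform on each sublattice, are therefore bounded independently of $\Delta x$.

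The exact flow of $h_1$ conserves $\mathbf K$, so step 3 of Sec. IV C changes $\mathbf K$ by at most $C\epsilon^3$. For small $\epsilon$, condition (15) still holds with a uniform margin. By Eqs. (17) and (18), $r$ and $u$ change by at most $C\epsilon^3$.

The consistency argument of Sec. IV C now shows that each lifted step is defined, and lies within $C\epsilon^3$ of the corresponding exact flow. Those flows conserve $\mathbf J_1$ and $\mathbf J_2$, as does $\mathcal E$ in the isotropic case. Condition (24) thus persists through the kick with a slightly larger $\eta$. The isotropic step therefore also differs from $\mathcal S$ by at most $C\epsilon^3$.

### 4. Accumulation of errors

For the exact solution, the Nyquist coefficient of $\mathbf S$ satisfies

$$
|\mathbf J_1-\mathbf J_2|\le C(\Delta x)^4\|\psi\|_4^2 .
$$

So in the isotropic case, Eq. (24) holds with $\eta=1/2$ once $\Delta x$ is small enough.

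Let $e_n=\|\psi^n-\psi(n\epsilon)\|_0$. The input to the next kick is within $e_n+C\epsilon$ of the exact solution at the midpoint. The sublattice spins are uniformly Lipschitz on bounded sets of $\|\cdot\|_0$, and the isotropic scheme conserves $\mathbf J$. Hence there is a fixed $e_*>0$ such that, for $e_n\le e_*$ and small $\epsilon$, this input is bounded and, for the isotropic scheme, satisfies Eq. (24) with $\eta=3/4$.

The estimates above then give, for either scheme,

$$
e_{n+1}\le(1+C\epsilon)e_n+C\epsilon^3,\qquad e_0=0 .
$$

Thus $e_n\le(e^{Ct_f}-1)\epsilon^2$. This is smaller than $e_*$ for small $\epsilon$, which closes the induction and proves Eq. (23).
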